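\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cut}{\backslash\backslash}

\begin{document}

\title[Orbifolds with two non-rigid cusps]{The smallest orientable hyperbolic 3-orbifold with two non-rigid cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an orientable hyperbolic 3-orbifold with two non-rigid cusps has volume at least Catalan's constant $K=0.9159\ldots$, with equality only for a three-fold cover of the Picard orbifold. Hence $K$ is the first limit of limit volumes of orientable hyperbolic 3-orbifolds. The proof cuts up an essential 2-suborbifold along the cusps, and plays the size of its guts against horoball estimates. We also find the smallest orbifold having a non-rigid cusp together with a $(2,3,6)$ cusp, or with a $(2,4,4)$ cusp, and deduce that the volumes of cusped orientable orbifolds first accumulate at $0.8457\ldots$.
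\end{abstract}

\maketitle

\section{Introduction}

Dunbar and Meyerhoff showed that the volumes of orientable hyperbolic 3-orbifolds form a well-ordered set of type $\omega^\omega$ \cite{DM}. Limit points arise from Dehn filling, but only the \emph{non-rigid} cusps, whose cross-section is a torus or $S^2(2,2,2,2)$, can be filled. The other cusps are \emph{rigid}, of type $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. The smallest volume, $0.0390\ldots$, was found by Gehring, Marshall and Martin \cite{GM,MM}. Meyerhoff proved that the smallest cusped orbifold has volume $V_3/12$, where $V_3=1.01494\ldots$ is the volume of the regular ideal tetrahedron \cite{Me85}. Adams determined the first three limit volumes, $0.3053\ldots$, $0.4444\ldots$ and $0.4579\ldots$ \cite{Ad91}. The first of these belongs to the Picard orbifold and equals $K/3$, where $K=0.91596\ldots$ is Catalan's constant. He also found the smallest orbifolds with several cusps \cite{Ad92b}, but their cusps are all rigid.

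For manifolds, the first limit of limit volumes is $4K$, by Agol's theorem on manifolds with two cusps \cite{Ag}. For orbifolds the corresponding problem splits in two. A limit of limit volumes comes from an orbifold with two non-rigid cusps, whereas a limit of cusped orbifolds may have one non-rigid cusp and one rigid cusp. Orbifolds of the second kind arise in the study of hidden symmetries of knots. Chesebro, DeBlois, Hoffman, Millichap, Mondal and Worden ask for the smallest one with each type of rigid cusp, or alternatively for the smallest limit of orbifolds with a rigid cusp \cite[Question 4.13]{CDHMMW}.

In this paper we prove that the smallest orientable orbifold with two non-rigid cusps is unique and has volume $K$ (Theorem \ref{two cusps}). We also prove that the smallest with a non-rigid cusp and a $(2,3,6)$ cusp has volume $5V_3/6=0.8457\ldots$, that the smallest with a non-rigid cusp and a $(2,4,4)$ cusp has volume $K$, and that both are unique (Theorem \ref{rigid}). For a $(3,3,3)$ cusp we do not find the minimum, and obtain only the lower bound $V_3$. This suffices to answer the second form of the question above, and to locate both limit points (Corollary \ref{limits}).

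Here is the plan for Theorem \ref{two cusps}. Culler--Shalen theory gives an essential 2-suborbifold which meets one non-rigid cusp and misses the other. The main idea, taken from \cite{Ag}, is to compress it along annuli running out to the cusps until its guts reach a cusp, and then to apply the inequalities of Agol--Storm--Thurston \cite{AST} and Miyamoto \cite{Mi}. For manifolds this gives the sharp bound at once, because the Euler characteristic is an integer. For orbifolds it gives only $K/3$, a constant which also appears in the work of Atkinson, Mallepalle, Melby, Rafalski and Vaccaro on guts of orbifolds \cite{AMMRV}. However, whenever the estimate falls short of $K$, the guts have a boundary component which is a once-punctured sphere with two cone points. This is totally geodesic in the original orbifold and misses one of the two cusps, and a horoball packing argument then gives volume greater than $K$. Horoballs also handle the case in which no compression is available. Theorem \ref{rigid} needs only the horoball arguments. These follow the method of Meyerhoff and Adams \cite{Me86,Ad91,Ad92a,Ad92b}; in particular, it is Adams's idea to count full-sized balls, their images under the group, and the gaps left by a second cusp.

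\section{Definitions}

This section fixes notation for cusps and for guts, and records the results we quote. All 3-orbifolds are orientable.

Let $G=C/\Gamma$ be a connected hyperbolic 3-orbifold of finite volume whose boundary is empty or totally geodesic. Thus $C\subset\HH^3$ is the complement of a family of disjoint open half-spaces. A \emph{neighborhood} of a cusp $T$ is given by a $\Gamma$-orbit of horoballs with disjoint interiors, called \emph{$T$-balls}. We require that the interior of a $T$-ball meet only those boundary planes of $C$ which pass through its center. The neighborhood is \emph{maximal} if it touches itself or a further boundary plane. We write $v(T)$ for its volume in $G$.

The \emph{diagram} of $T$ is the picture in upper half-space $\{(z,h): z\in\CC,\ h>0\}$ in which $H_\infty=\{h\geq1\}$ is a $T$-ball. We write $(x,\delta)$ for the horoball with center $x\in\CC$ and Euclidean diameter $\delta$, and call it \emph{full-sized} if $\delta=1$. If $T$ has rank two, the stabilizer of $\infty$ contains a lattice of translations $L$, of covolume $|L|$ and index $m$, and $v(T)=|L|/2m$. Here $m\leq 2$ if $T$ is non-rigid, and $m=3,4,6$ if $T$ has type $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. A \emph{class} of points or balls is an $L$-orbit. If $T$ has rank one, $C$ lies over a strip of some width $w$. The stabilizer of $\infty$ is generated by a translation of some length $\ell$, possibly together with a half-turn exchanging the edges of the strip. Accordingly $v(T)=\ell w/2$ or $\ell w/4$.

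We will use the following facts.

\begin{enumerate}
\item[(H1)] Horoballs $(x,\delta)$ and $(x',\delta')$ with disjoint interiors satisfy $|x-x'|^2\geq\delta\delta'$.

\item[(H2)] An orientation-preserving isometry taking $(x,\delta)$ to $H_\infty$ has the form $z\mapsto y+u\delta/(z-x)$ with $|u|=1$, and takes $H_\infty$ to $(y,\delta)$. It multiplies the diameter of a ball centered at $z\neq x$ by $\delta/|z-x|^2$, and the height of the point $(z,h)$ by $\delta/(|z-x|^2+h^2)$. It takes a line at distance $a>0$ from $x$ to a circle of diameter $\delta/a$.

\item[(H3)] In the diagram of $T$, let $g$ be the center of a largest $S$-ball, where $S$ is another cusp. Then $|g-x|^2\geq\delta$ for every $T$-ball $(x,\delta)$, since otherwise (H2) would produce a larger $S$-ball.

\item[(H4)] (Thue.) If the points of $n$ distinct classes are pairwise at least $r$ apart, then $|L|\geq nr^2\sqrt3/2$. Equality holds only if they form a hexagonal lattice of side $r$.

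\item[(H5)] (B\"or\"oczky \cite{Bo}; see \cite{Me86}.) Put $\kappa=2V_3/\sqrt3=1.17195\ldots$. Suppose that $\partial G=\emptyset$, and that some cusps are given neighborhoods with disjoint interiors. Then the set of points of $G$ nearest to the neighborhood of $T$ has volume at least $\kappa\, v(T)$. In particular $\Vol(G)\geq\kappa\sum v(T)$. By doubling, this last inequality also holds if $\partial G\neq\emptyset$.
\end{enumerate}

Next we describe the extremal orbifolds. Let $\Gamma(L,u)$ be generated by the translations in $L$, by $z\mapsto -z$, and by $z\mapsto u/z$. Put
\begin{gather*}
\Gamma_2=\Gamma((1+i)\ZZ[i],1),\qquad \Gamma_4=\Gamma((1+i)\ZZ[i],i),\\
\Gamma_6=\Gamma(\ZZ+i\sqrt3\,\ZZ,1),
\end{gather*}
and $\OO_j=\HH^3/\Gamma_j$. Recall that the regular ideal octahedron has volume $4K$.

The group $\Gamma_6$ is the rotation subgroup of the Coxeter group of the pyramid lying above the unit hemisphere and over $[0,\frac12]\times[0,\frac{\sqrt3}2]$. Four copies of this pyramid form an ideal pyramid of volume $2\Lambda(\pi/6)+2\Lambda(\pi/3)=5V_3/3$, where $\Lambda$ is the Lobachevsky function. So $\OO_6$ has volume $5V_3/6$, and its cusps have types $(2,2,2,2)$ and $(2,3,6)$. After a rotation through $\pi/4$, the group $\Gamma_4$ arises in the same way from $[0,1/\sqrt2]^2$. This pyramid is an eighth of the octahedron, so $\OO_4$ has volume $K$, and its cusps have types $(2,2,2,2)$ and $(2,4,4)$.

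The group $\Gamma_2$ lies in $\mathrm{PSL}_2(\ZZ[i])$, and reduces modulo $1+i$ to a subgroup of order two in $\mathrm{SL}_2(\mathbb{F}_2)$. The preimage of this subgroup has index three, hence covolume $K$. On the other hand $\Vol(\OO_2)\leq K$, since every orbit meets the region above the unit hemispheres centered on $(1+i)\ZZ[i]$, and this region has volume $K$ modulo the translations and $z\mapsto-z$. So $\Gamma_2$ is the whole preimage. It has two cusps, one for each of its orbits on the projective line over $\mathbb{F}_2$. Both are non-rigid, as they cover the cusp of the Picard orbifold.

We handle 2-suborbifolds in a manifold cover. Given $\OO=\HH^3/\Gamma$ of finite volume, choose a finite regular manifold cover with deck group $\Phi$, and remove invariant cusp neighborhoods to get a compact manifold $M$. A surface $X\subset M$ is \emph{essential} if it is non-empty, orientable and properly embedded, and its components are $\pi_1$-injective with negative Euler characteristic. It is \emph{invariant} if $\Phi$ preserves it. Let $N=M\cut X$ be $M$ split along $X$, let $P=\partial M\cut\partial X$, and let $\partial_0N$ be the closure of $\partial N-P$. Then $(N,P)$ is a pared manifold \cite[Lemma 3.2]{Ag}; in particular an incompressible annulus with both ends in $P$ is parallel into $P$.

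The characteristic annuli of $(N,P)$ are disjoint incompressible annuli with ends in $\partial_0N$, none of them parallel into $\partial N$. They cut $N$ into pieces of three types (see \cite{CM}):
\begin{enumerate}
\item $I$-bundles over surfaces with $\chi<0$, meeting $\partial_0N$ in the $\partial I$-bundle;
\item solid tori and copies of $T^2\times I$, meeting $\partial_0N$ in annuli;
\item acylindrical pieces. These have finite volume hyperbolic metrics in which $\partial_0N$ is totally geodesic, and in which the characteristic annuli and the components of $P$ are cusps.
\end{enumerate}
Let $A(X)$ be the union of the pieces of type (3). If $X$ is invariant, the decomposition can be chosen so that $\Phi$ preserves it, preserves Seifert fibrations of the pieces of type (2) in which their boundary annuli are vertical, and acts isometrically on $A(X)$ (see \cite{MS,BMP} and \cite[Section 2]{AMMRV}). We call the orbifold $G(X)=A(X)/\Phi$ the \emph{guts} of $X$. A rank one cusp of $G(X)$ is \emph{peripheral} if it comes from an annulus of $P$.

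The next statement is obtained from \cite[Theorem 9.1]{AST}, \cite[Theorem 5.5]{CFW} and \cite[Theorem 4.2]{Mi}, applied to $M$ as in \cite[Section 3]{Ag}, on dividing by $|\Phi|$.

\begin{theorem}\label{guts bound}
If $X$ is an invariant essential surface, then
$$\Vol(\OO)\geq\Vol(G(X))\geq 2K\,|\chi(\partial G(X))|.$$
If the first inequality is an equality, then $G(X)$ is obtained by splitting $\OO$ along an embedded totally geodesic 2-suborbifold, possibly one-sided. If the second is an equality, then $A(X)$ is tiled by regular ideal octahedra, each having four alternate faces in the boundary.
\end{theorem}

\section{Cusp volumes}

In this section we show that a non-rigid cusp is large if the orbifold has any other cusp or any boundary. If there is also a cusp of rank one, the volume exceeds $K$.

\begin{lemma}\label{one cusp}
Let $T$ be a non-rigid rank two cusp of $G=C/\Gamma$, with its maximal neighborhood. If $G$ has another cusp or has non-empty boundary, then $v(T)\geq\sqrt3/4$, and so $\Vol(G)\geq V_3/2$. If $v(T)=\sqrt3/4$, then $\Gamma$ contains a conjugate of $\Gamma_6$.
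\end{lemma}

\begin{proof}
We work in the diagram of $T$. If $H_\infty$ touches a boundary plane, that plane spans a disk of radius $1$ whose translates do not overlap. Then $|L|\geq2\sqrt3$ and $v(T)\geq\sqrt3/2$. So we may assume that there is a full-sized $T$-ball, centered at $0$.

We claim that some $g\in\CC$ is at distance at least $1$ from the center of every full-sized $T$-ball. If not, then by periodicity there are $\lambda<1$ and $h_0>0$ such that every point of height at most $h_0$ is within Euclidean distance $\lambda$ of such a center. By (H2), an element of $\Gamma$ multiplies its height by at least $\lambda^{-2}$. Every orbit in $\HH^3$ then rises above height $h_0$, so $\HH^3/\Gamma$ is the union of the neighborhood of $T$ and a compact set. This contradicts the hypothesis.

Applying (H4) to $L\cup(g+L)$ gives $|L|\geq\sqrt3$, so $v(T)\geq\sqrt3/4$. The bound on $\Vol(G)$ follows from (H5).

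Suppose that $v(T)=\sqrt3/4$. Then $m=2$, and $L$ has index two in a hexagonal lattice of side $1$, so we may take $L=\ZZ+i\sqrt3\,\ZZ$. By (H4) there is no second class of full-sized $T$-balls. The half-turns fixing $\infty$ therefore preserve the set $L$, and so $z\mapsto-z$ is in $\Gamma$. By (H2), so is some map $z\mapsto u/z$ with $|u|=1$. It takes the full-sized $T$-ball at $1$ to one at $u$, so $u=\pm1$, and $\Gamma\supset\Gamma_6$.
\end{proof}

\begin{lemma}\label{rank one}
If $G$ has a non-rigid rank two cusp $T$ and a rank one cusp $S$, then $\Vol(G)>K$.
\end{lemma}

\begin{proof}
Take the maximal neighborhood of $T$. Expand a neighborhood of $S$ until it touches that of $T$ or becomes maximal. We will show that
\begin{equation}\label{sum}
v(T)+v(S)\geq(\sqrt3+\sqrt2)/4.
\end{equation}
Then (H5) gives $\Vol(G)>0.92>K$. By Lemma \ref{one cusp}, inequality \eqref{sum} holds whenever $v(S)\geq\sqrt2/4$, and in particular whenever $\ell w\geq\sqrt2$ in the diagram of $S$.

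Suppose first that this diagram contains a full-sized $T$-ball. Then $\ell\geq1$, so we may assume that $w<\sqrt2$. The center of the ball is within $w/2$ of an edge of the strip. By (H2), the diagram of $T$ contains a boundary hemisphere of diameter at least $2/w$. Its translates do not overlap, so $|L|\geq2\sqrt3/w^2$. Hence
$$4\bigl(v(T)+v(S)\bigr)\geq 2\sqrt3/w^2+w.$$
The right side is decreasing for $0<w\leq\sqrt2$, which proves \eqref{sum}.

Now suppose that the neighborhood of $S$ is maximal. A boundary hemisphere in its diagram lies over the strip and does not overlap its translates, so it has diameter at most $\min(\ell,w)$. If one touches $H_\infty$, then $\ell w\geq4$. Otherwise there is a full-sized $S$-ball, with center $x$ in the closed strip. Apply to the edges of the strip an element of $\Gamma$ taking this ball to $H_\infty$. If $x$ is not on an edge, we get a boundary hemisphere of diameter at least $2/w$, so $\ell w\geq2$.

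If $x$ is on an edge, we get one of diameter $1/w$, so $w\geq1$ and $\ell w\geq1$. If no half-turn fixes $\infty$, then $v(S)=\ell w/2\geq1/2$. Otherwise a full-sized $S$-ball is centered at a point $x'$ of the other edge. Let $L'$ be the lattice generated by $x'-x$ and the translation of length $\ell$, so that $|L'|=\ell w$. Let $g$ be the center of a largest $T$-ball; it lies in the strip. The two rows of $x+L'$ on the edges of the strip consist of centers of full-sized $S$-balls, and every other row is at distance at least $w\geq1$ from the strip. By (H1) and (H3), the points of $(x+L')\cup(g+L')$ are pairwise at least $1$ apart. So $\ell w\geq\sqrt3$ by (H4).
\end{proof}

\section{Essential surfaces}

In this section $\OO=\HH^3/\Gamma$ has finite volume and has distinct non-rigid cusps $T_1$ and $T_2$. It may have other cusps as well. We first produce a surface, then cut it up along the cusps, and finally examine its guts.

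The first lemma is an equivariant form of a construction of Culler and Shalen \cite{CS83,CS84}. For related treatments of orbifolds, see \cite{TY,LP}.

\begin{lemma}\label{surface}
There is an invariant essential surface in $M$ which misses the boundary tori over $T_1$ and meets every boundary torus over $T_2$.
\end{lemma}

\begin{proof}
Let $\Delta_i<\Gamma$ be a peripheral subgroup for $T_i$, and let $\gamma$ be a non-trivial element of $\Delta_2\cap\pi_1M$. Write $\tau=\mathrm{tr}^2/\det$. Consider the affine variety of homomorphisms $\Gamma\to\mathrm{PGL}_2(\CC)$ for which $\tau=4$ on the translations of $\Delta_1$. It contains the holonomies of all long Dehn fillings of $T_2$ \cite{DM}, and along these $\tau(\gamma)$ tends to $4$ without being equal to $4$. So $\tau(\gamma)$ is non-constant on some irreducible curve in the variety, and has a pole at some place of the function field $E$ of that curve.

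Through $\mathrm{PGL}_2(E)$, the group $\Gamma$ acts on the Bruhat--Tits tree of this place, which we subdivide to remove inversions. The element $\gamma$ has no fixed point. Each element of the finitely generated group $\Delta_1$ has one, so $\Delta_1$ fixes a vertex \cite[I.6.5]{Se}. Finite subgroups also fix vertices. Hence there is a $\Gamma$-equivariant map from the universal cover of $M$ to the tree which is transverse to the midpoints of the edges and sends each horosphere over $T_1$ to a vertex. The preimage of the midpoints projects to an invariant surface $X\subset M$ with an invariant transverse orientation. It misses the tori over $T_1$, and every loop in $M-X$ acts on the tree with a fixed point.

If $X$ is compressible, the equivariant loop theorem \cite{MY,JR} gives a compressing disk whose translates under $\Phi$ are disjoint or equal. They all lie on the same side of $X$, so we may compress along all of them. Repeat until $X$ is incompressible, and then discard spheres and boundary parallel components. These operations preserve the properties just listed. Since $M$ is hyperbolic, the remaining components have $\chi<0$. Since $\gamma$ has no fixed point, $X$ meets a torus over $T_2$, and by invariance it meets all of them.
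\end{proof}

The next lemma carries out Agol's annular compression argument \cite[Section 3]{Ag} equivariantly.

\begin{lemma}\label{cutting}
Let $X$ be an invariant essential surface such that some component of $P$ lies in a piece of type (2). Then there is an invariant essential surface whose guts have a peripheral rank one cusp.
\end{lemma}

\begin{proof}
Replacing $X$ by the frontier of an invariant regular neighborhood, we may assume that the components of $M\cut X$ are colored black and white, invariantly, with different colors on the two sides of $X$.

Let $B$ be a component of $P$ in a piece $V$ of type (2). Since $(N,P)$ is pared, $B$ is the only component of $P$ in $V$, and $B$ is longitudinal if $V$ is a solid torus. Thus $V$ is a circle bundle over an annulus or a disk. Call a component of $V\cap\partial_0N$ \emph{free} if it is disjoint from $B$. There is a free component. This is clear if $B$ is a torus. If $B$ is an annulus and there were none, $V$ would be bounded by a single characteristic annulus, parallel into $\partial N$.

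Join the core of each free component to $B$ by a vertical annulus, and call that core the \emph{foot} of the annulus. Do this in every translate of $V$, choosing the annuli to be disjoint and permuted by $\Phi$. The translates of $V$ have the same color, so all the annuli meet $X$ from the same side, and their feet are disjoint in $X$. No foot is parallel in $X$ to another foot or to $\partial X$. Otherwise we would obtain an incompressible annulus with both ends in $P$, which would be parallel into $P$ across a solid torus. That solid torus would contain a characteristic annulus, which would then be parallel into $\partial_0N$.

Change the color of an invariant regular neighborhood $U$ of these annuli, and let $X'$ be the new surface between black and white. The components of $X'$ are homotopic to those of $X$ cut along the feet, so $X'$ is invariant and essential. It has the same Euler characteristic as $X$, and more boundary circles. The annuli of $U\cap\partial M$ are components of $\partial M\cut\partial X'$. Their union $\widehat X$ with $X'$ is homotopic to $X$, and so is $\pi_1$-injective.

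Let $B'$ be one of these new annuli. We claim that it does not lie in a piece $J$ of type (1) for $X'$. If it did, it would lie over a boundary circle of the base of $J$. Choose an essential arc in the base with both ends on this circle, and let $D$ be the disk over it. The curve $\partial D\subset\widehat X$ consists of two arcs crossing $B'$ and two essential arcs of $X'$. It forms no bigon with the core of $B'$, so it is essential in $\widehat X$. This contradicts $\pi_1$-injectivity.

If $B'$ lies in a piece of type (3), we are done. If it lies in a piece of type (2), we repeat the construction with $X'$. An essential surface has at most $3|\chi|$ boundary circles, so the process stops.
\end{proof}

\begin{theorem}\label{peripheral}
Suppose that the guts $G=G(X)$ of an invariant essential surface have a peripheral rank one cusp. Then $\Vol(\OO)\geq K$. Up to isometry, there is at most one such orbifold $\OO$ with $\Vol(\OO)=K$.
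\end{theorem}

\begin{proof}
Assume that $\Vol(\OO)\leq K$. By Theorem \ref{guts bound}, $|\chi(\partial G)|\leq\frac12$. Let $F$ be a component of $\partial G$ which enters the peripheral cusp. It is an orientable hyperbolic 2-orbifold with at least one puncture. Writing $\infty$ for a puncture, the possibilities are
$$S^2(p,q,\infty),\qquad S^2(2,2,2,\infty),\qquad S^2(2,\infty,\infty),$$
and the last two have $|\chi|=\frac12$.

Suppose that $F=S^2(p,q,\infty)$. Its only puncture is peripheral, so $F$ is covered by an entire component $X_0$ of $X$. The subgroup $\pi_1F<\Gamma$ is generated by two elliptic elements with parabolic product. Their traces are real, so $\pi_1F$ is a Fuchsian triangle group, acting on a plane $\Pi$ with finite coarea and one cusp.

Extend $X_0$ vertically into the cusps, and let $\widetilde X_0\subset\HH^3$ be its lift preserved by $\pi_1F$. This lift is homotopic to $\Pi$ by a homotopy which moves points a bounded distance. So it has limit set $\partial\Pi$, and separates the two disks of $\partial\HH^3-\partial\Pi$. Its translates are disjoint or equal, so no translate of $\Pi$ crosses $\Pi$. Thus $\Pi$ covers an embedded totally geodesic suborbifold of $\OO$ with just one end. This misses one of $T_1$ and $T_2$. Split $\OO$ along it, and apply Lemma \ref{rank one} to the component containing the cusp that it misses. We get $\Vol(\OO)>K$, a contradiction.

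Therefore $|\chi(F)|=\frac12$. It follows that $F=\partial G$, that $G$ is connected, that $\Vol(\OO)=K$, and that both inequalities of Theorem \ref{guts bound} are equalities. So $G$ is obtained by splitting $\OO$ along a totally geodesic suborbifold. By Lemma \ref{rank one}, this suborbifold enters both $T_1$ and $T_2$. Hence $F=S^2(2,\infty,\infty)$, with one puncture in each.

We now show that $G$ is unique. Its universal cover is tiled by regular ideal octahedra, glued along their interior faces in the pattern of a tree. The boundary planes form an Apollonian packing, and the octahedra correspond to the quadruples of mutually tangent planes, so $\pi_1G$ preserves the tiling. The stabilizer of an octahedron lies in the tetrahedral group $A_4$. It has no element of order three, since $F$ has no such cone point, and so it has order at most four. As $\Vol(G)=K$, there is one orbit of octahedra, with stabilizer the Klein four-group.

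This group permutes the four interior faces simply transitively. So a given interior face is preserved by exactly one non-trivial element of $\pi_1G$, a half-turn exchanging its sides. This half-turn and the four-group generate $\pi_1G$. The three possible half-turns are conjugate by a rotation in $A_4$, which normalizes the four-group. Thus $G$ is determined up to isometry.

Finally, $\OO$ is recovered by gluing $F$ to itself by an orientation-reversing isometric involution. The involution fixes each puncture, since they lie in different cusps of $\OO$. As $F$ is the double of a triangle, it has only one such isometry.
\end{proof}

\begin{theorem}\label{two cusps}
Let $\OO$ be an orientable hyperbolic 3-orbifold of finite volume with at least two non-rigid cusps. Then $\Vol(\OO)\geq K$, with equality if and only if $\OO\cong\OO_2$.
\end{theorem}

\begin{proof}
We first show that $\Vol(\OO)>K$ if no invariant essential surface satisfies the hypothesis of Lemma \ref{cutting}. In that case, a boundary torus missed by an invariant essential surface always lies in a piece of type (3).

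Let $X$ be given by Lemma \ref{surface}, and let $G_1$ be the component of $G(X)$ containing $T_1$. If $G_1$ has a rank one cusp, then $\Vol(\OO)\geq\Vol(G_1)>K$ by Lemma \ref{rank one}. If it has none, then $G_1$ is covered by entire components of $M\cut X$, and the components of $X$ adjacent to these form a closed invariant essential surface $Y$. Now $G_1$ is also a component of $G(Y)$. It does not contain $T_2$, because $X$ meets the tori over $T_2$. Since $Y$ is closed, $T_2$ lies in another component $G_2$ of $G(Y)$. By Theorem \ref{guts bound} and Lemma \ref{one cusp},
$$\Vol(\OO)\geq\Vol(G_1)+\Vol(G_2)\geq V_3>K.$$

So if $\Vol(\OO)\leq K$, then Lemma \ref{cutting} and Theorem \ref{peripheral} apply. They show that $\Vol(\OO)=K$, and that there is at most one such orbifold. We saw in Section 2 that $\OO_2$ is one.
\end{proof}

\noindent{\bf Remark:} Let a finite group of orientation-preserving symmetries of a hyperbolic link in $S^3$ act intransitively on the components. It preserves meridians, so the quotient of the complement has at least two cusps, all non-rigid. By Theorem \ref{two cusps}, the order of the group is at most $\Vol/K$. The group of order four preserving both components of the Whitehead link attains this bound.

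\section{Rigid cusps}

In this section $\OO=\HH^3/\Gamma$ has finite volume, a non-rigid cusp $T$, and a rigid cusp $R$ with $m\in\{3,4,6\}$. Take the maximal neighborhood of $T$, so that $v(T)\geq\sqrt3/4$ by Lemma \ref{one cusp}. Expand a neighborhood of $R$ until it touches that of $T$ or becomes maximal. Let $L_T$ and $L_R$ be the lattices in the two diagrams, and let $d$ be the shortest length in $L_R$. Then $|L_R|=d^2$ if $m=4$, and $|L_R|=d^2\sqrt3/2$ otherwise. Note that no rotation of order greater than two fixes the center of a $T$-ball.

\begin{lemma}\label{touching}
Suppose that the two neighborhoods touch. If $m=3$ then $d\geq\sqrt3$, and if $m=6$ then $d\geq2$. If $m=4$ and $\Vol(\OO)\leq K$, then $\OO\cong\OO_4$.
\end{lemma}

\begin{proof}
The diagram of $R$ contains a full-sized $T$-ball. If no rotation fixing $\infty$ fixes its center, its orbit contains $m$ classes, and (H4) gives $|L_R|\geq m\sqrt3/2$. This settles $m=3$. It also settles $m=6$, unless there are full-sized $T$-balls at the rotation centers of order two. These centers are $d/2$ apart, so again $d\geq2$.

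Let $m=4$ and $\Vol(\OO)\leq K$. By (H5),
\begin{equation}\label{budget}
4v(T)+d^2/2\leq4K/\kappa<3.13.
\end{equation}
This excludes $d^2\geq2\sqrt3$. So there are full-sized $T$-balls at the rotation centers of order two, which form a square lattice of side $s=d/\sqrt2\geq1$. By (H2), in suitable coordinates the diagram of $T$ contains a full-sized $R$-ball at some point $y$, and $T$-balls of diameter $1/s^2$ at the four points $y+i^k/s$. It also contains a full-sized $T$-ball.

If $s>1$, we have three distinct classes of balls, two of them full-sized and one of diameter $1/s^2$. Their centers are pairwise at least $1/s$ apart, by (H1) and because non-zero elements of $L_T$ have length at least $1$. Then
$$4v(T)+d^2/2\geq\frac{3\sqrt3}{2s^2}+s^2\geq2\sqrt{3\sqrt3/2}>3.2,$$
contrary to \eqref{budget}. So $s=1$, and $\sqrt3\leq|L_T|\leq 4v(T)<2.13$. In particular $T$ is not a torus, and by (H4) there are only two classes of full-sized balls. The four points $y+i^k$ thus lie in one class, which forces $L_T=(1+i)\ZZ[i]$.

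Translate so that the full-sized $T$-balls are centered on $L_T$, and the full-sized $R$-balls on $1+L_T$. As in Lemma \ref{one cusp}, $\Gamma$ contains $z\mapsto-z$ and some $z\mapsto u/z$ with $|u|=1$. The latter takes the full-sized $R$-ball at $1$ to one at $u$, so $u$ is a power of $i$. Hence $\Gamma$ contains $\Gamma_2$ or $\Gamma_4$. The index is one, since $\Vol(\OO)\geq V_3/2>K/2$. As $\OO_2$ has no rigid cusp, $\Gamma=\Gamma_4$.
\end{proof}

\begin{lemma}\label{apart}
Suppose that the two neighborhoods do not touch. If $m=3$ then $d\geq\sqrt3$. If $m=4$ then $\Vol(\OO)>K$. If $m=6$ and $d<2$, then $\Vol(\OO)>5V_3/6$.
\end{lemma}

\begin{proof}
We work in the diagram of $R$. Let $n\geq1$ be the number of classes of full-sized $R$-balls, and let $g$ be the center of a largest $T$-ball. By (H3) and (H4), $|L_R|\geq(n+1)\sqrt3/2$. If $m=3$, this gives $d\geq\sqrt3$ when $n\geq2$. When $n=1$, the same bound follows from (H3), since a hexagonal lattice has covering radius $d/\sqrt3$.

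From now on $m=4$ or $6$. If $m=4$, we may assume that $d^2\leq2.79$, since otherwise (H5) gives $\Vol(\OO)>K$. In both cases $n\leq2$.

We first exclude $n=2$. If $m=4$, the full-sized centers would form a square lattice of covering radius $d/2<1$, contrary to (H3). If $m=6$, they would be the rotation centers of order three. These are the vertices of a tiling by regular hexagons of side $e=d/\sqrt3$, with $1\leq e^2<4/3$. If $e=1$, then $g$ is the center of a hexagon, which is impossible as $T$ is non-rigid. If $e>1$, then (H2) gives an $R$-ball of diameter $1/e^2$ centered at distance $1/e$ from a vertex. Since $e/2<1/e<e$, this point is not a rotation center, so its orbit contains six classes. Together with the vertices we have eight classes, pairwise at least $1/e^2$ apart. Then (H4) gives $e^6\geq8/3>(4/3)^3$, a contradiction.

So $n=1$, and we may take the full-sized centers to be the points of $L_R$; they are rotation centers of order $m$. Let $Z$ be the set of points at distance at least $1$ from $L_R$, so that $g\in Z$. Call the centers of the squares or triangles of $L_R$ \emph{holes}. They form a single orbit of rotation centers of order $k$, where $k=4$ if $m=4$ and $k=3$ if $m=6$. Since $g$ is not a hole, $d^2>2$ if $m=4$, and $d^2>3$ if $m=6$. Each component of $Z$ is a concave curvilinear polygon about a hole, contained in the disk about that hole of radius
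$$\rho=\frac d2\cot\frac\pi k-\sqrt{1-\frac{d^2}4}.$$
In particular, each hole is within $\rho$ of the center of a largest $T$-ball.

Next we show that $d^2>2.15$ if $m=4$. Suppose not. Then $\rho<0.06$ and $1/d>0.68$. Take $L_R=d\,\ZZ[i]$. By (H2) there is an $R$-ball of diameter $1/d^2$ at a point $p$ with $|p|=1/d$. By symmetry we may assume that $\theta=\arg p$ lies in $[0,\pi/4]$. Since $p\neq d/2$, this ball does not overlap its image under the half-turn about $d/2$. Therefore
$$\frac1{d^2}+\frac{d^2}4-\cos\theta=\Bigl|p-\frac d2\Bigr|^2\geq\frac1{4d^4},$$
which gives $\cos\theta<0.95$, and so $\cos\theta+\sin\theta>1.26$. For the hole $c=(1+i)d/2$ we get
$$|p-c|^2=\frac1{d^2}+\frac{d^2}2-\cos\theta-\sin\theta<0.29.$$
But (H3) gives $|p-c|\geq1/d-\rho>0.62$, a contradiction.

Put $\eta=0.76$ if $m=6$ and $d>1.92$, and $\eta=1/2$ otherwise. We claim that every $T$-ball or $R$-ball, other than $H_\infty$ and the full-sized $R$-balls, has diameter at most $\eta$. Let $(x,\delta)$ be a largest one. There are three cases.
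\begin{itemize}
\item If $x\notin Z$, an element of $\Gamma$ taking a nearest full-sized ball to $H_\infty$ enlarges $(x,\delta)$, and so takes it to a full-sized $R$-ball. Applying (H2) to the inverse gives $\delta\leq1/d^2<1/2$.
\item If $x$ is a hole, the ball is an $R$-ball, and (H3) gives $\delta\leq\rho^2<1/3$.
\item If $x$ is any other point of $Z$, rotation about the nearest hole gives $\delta\leq2\rho\sin(\pi/k)$. This is less than $1/2$ if $m=4$ or $d\leq1.92$. In the remaining case $x$ is not a rotation center, since $d<2$. Its orbit and $L_R$ make up seven classes, pairwise at least $\delta$ apart, so $\delta\leq d/\sqrt7<0.76$ by (H4).
\end{itemize}

A point $(z,h)$ is nearer to $H_\infty$ than to $(x,\delta)$ exactly when $|z-x|^2+h^2>\delta$. By the claim, $H_\infty$ is the nearest ball to every point which has $h^2>\eta$ and lies outside the unit hemispheres centered on $L_R$. So the part of $\OO$ nearest to the neighborhood of $R$ has volume at least
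$$\frac1m\left(\frac{|L_R|}{2\eta}-\int_{\sqrt\eta}^1\frac{\pi(1-h^2)}{h^3}\,dh\right)
=\frac1m\left(\frac{|L_R|}{2\eta}-\frac\pi2\Bigl(\frac1\eta-1+\log\eta\Bigr)\right).$$
For $m=4$ and $d^2>2.15$, this exceeds $0.416$. For $m=6$, it exceeds $0.352$ if $\sqrt3<d\leq1.92$, and $0.339$ if $d>1.92$. By (H5), the part nearest to the neighborhood of $T$ has volume at least $V_3/2$. The lemma follows, because $K-V_3/2<0.409$ and $V_3/3<0.3384$.
\end{proof}

\begin{theorem}\label{rigid}
Let $\OO$ be an orientable hyperbolic 3-orbifold of finite volume with a non-rigid cusp and a rigid cusp $R$.
\begin{enumerate}
\item If $R$ has type $(2,3,6)$, then $\Vol(\OO)\geq5V_3/6$, with equality if and only if $\OO\cong\OO_6$.
\item If $R$ has type $(2,4,4)$, then $\Vol(\OO)\geq K$, with equality if and only if $\OO\cong\OO_4$.
\item If $R$ has type $(3,3,3)$, then $\Vol(\OO)\geq V_3$.
\end{enumerate}
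\end{theorem}

\begin{proof}
Part (2) is contained in Lemmas \ref{touching} and \ref{apart}. In part (3) they give $d\geq\sqrt3$, so $v(R)\geq\sqrt3/4$ and $\Vol(\OO)\geq\kappa\sqrt3/2=V_3$. In part (1) they allow us to assume that $d\geq2$. Then $v(R)\geq\sqrt3/6$, and
$$\Vol(\OO)\geq\kappa\Bigl(\frac{\sqrt3}4+\frac{\sqrt3}6\Bigr)=\frac{5V_3}6.$$
Equality forces $v(T)=\sqrt3/4$. By Lemma \ref{one cusp}, $\OO_6$ then covers $\OO$, and the two have the same volume.
\end{proof}

\begin{corollary}\label{limits}
Among orientable hyperbolic 3-orbifolds, the smallest limit of limit volumes is $K$. The smallest limit point of the volumes of cusped orbifolds is $5V_3/6$, and the same is true for orbifolds with a rigid cusp.
\end{corollary}

\begin{proof}
By \cite{DM}, a sequence of distinct orbifolds of bounded volume has a subsequence obtained by filling a fixed non-empty set of non-rigid cusps of a single orbifold $\OO$, with volumes tending to $\Vol(\OO)$ from below. Conversely, filling any non-rigid cusp produces such a sequence. If the terms of the sequence have a cusp of a given type, then $\OO$ has a cusp of that type in addition to those being filled. Thus a limit of limit volumes is the volume of an orbifold with two non-rigid cusps, and a limit of volumes of cusped orbifolds is the volume of an orbifold with a non-rigid cusp and one more. The lower bounds follow from Theorems \ref{two cusps} and \ref{rigid}. They are realized by the fillings of $\OO_2$ and $\OO_6$.
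\end{proof}

\section{Conclusion}

The case of a $(3,3,3)$ cusp remains open. Doubling the pyramid for $\Gamma_6$ across its face $\operatorname{Im}z=\sqrt3/2$ gives a two-fold cover of $\OO_6$ with cusps of types $(2,2,2,2)$ and $(3,3,3)$. So the minimum lies between $V_3$ and $5V_3/3$, and we expect the upper value.

\begin{conjecture}
An orientable hyperbolic 3-orbifold with a non-rigid cusp and a $(3,3,3)$ cusp has volume at least $5V_3/3$.
\end{conjecture}

One may also ask for the first three-fold limit volume. The right-angled triangular bipyramid with three ideal vertices has volume $K$, so the rotation subgroup of its reflection group has covolume $2K$ and three non-rigid cusps.

\begin{conjecture}
An orientable hyperbolic 3-orbifold with three non-rigid cusps has volume at least $2K$.
\end{conjecture}

By Theorem \ref{guts bound}, all guts in a counterexample would have boundary with $|\chi|<1$. Such a boundary can have punctured components which are not rigid, so a proof along the present lines would need a stronger form of Lemma \ref{rank one}.

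\end{document}
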